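\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mbc}{\mathbb{C}}
\newcommand{\mbd}{\mathbb{D}}
\newcommand{\mbg}{\mathbb{G}}
\newcommand{\mbp}{\mathbb{P}}
\newcommand{\mbv}{\mathbb{V}}
\newcommand{\p}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tri}{\overset{+1}{\lra}}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{char}

\numberwithin{equation}{subsection}

\begin{document}
\title{A short proof of the comparison between Radon and
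Fourier-Laplace transforms for $\mcd$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Reichelt's theorem relating the $d$-plane
Radon transform of a $\mcd$-module to the Fourier-Laplace transform. It rests on
Schur's lemma, treats all $d$ at once and does not use the hyperplane case.
\end{abstract}

\section*{Introduction}

The Radon transform integrates a function over the planes of a fixed dimension.
Its counterpart for $\mcd$-modules, due to Brylinski \cite{Bry}, takes a module on
$\mbp^n$ to a complex on the Grassmannian of $d$-planes. D'Agnolo and Schapira
\cite{DS} developed a general theory of such correspondences.

For hyperplanes, Brylinski showed that the Radon transform of a holonomic module
can be computed by lifting the module to $\mbc^{n+1}$ and applying the
Fourier-Laplace transform. D'Agnolo and Eastwood \cite{AE} turned this into an
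identity between integral kernels. In this way they removed the holonomicity
assumption and included the transforms attached to complements of hyperplanes.
Reichelt \cite{Rei} extended their theorem to all $d$. He embeds $\mbp^n$
diagonally in a product of $n-d$ copies, applies \cite{AE} to each factor, and
reassembles the result through a chain of six isomorphisms of functors. More
recently Dirks \cite{Dir} proved a version for mixed Hodge modules, matching the
localization triangles by means of vanishing cycles and dimensional reduction.
Hodge structures will play no role here.

In this paper we deduce Reichelt's theorem from the fact that the Fourier-Laplace
transform is an equivalence of categories. Let $F$ be a subbundle of rank $k$ of a
trivial vector bundle, let $E$ be the zero section, and write $B_T$ for the module
of delta functions along a subvariety $T$. Up to a scalar there is exactly one
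non-zero morphism $B_F\to B_E[k]$. Its transform is a non-zero morphism
$\FL(B_F)\to\mco[k]$, which for reasons of support factors through $B_{F^\perp}$.
By Schur's lemma, $\FL(B_F)\simeq B_{F^\perp}$. The other kernels in the theorem
are shifted cones of morphisms that are unique up to a scalar, so they correspond
automatically. There is thus no reduction to hyperplanes, no gluing of local
isomorphisms and no diagram whose commutativity has to be checked.

The passage to kernels is the idea of \cite{AE}, and the final descent to the
Grassmannian is the base change argument of \cite{Rei}. The formula
$\FL(B_F)\simeq B_{F^\perp}$ is itself classical. It is usually derived from the
behaviour of the transform under morphisms of bundles, as in \cite{Lau,BD} (see
also \cite[Section 3]{GRSSW}), or by gluing, as in \cite[Lemma 2.3]{DMSS}. We do
not use these derivations.

The first section collects the standard facts that we need and writes all functors
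in terms of kernels. The argument just sketched is Proposition \ref{prop:sub}, and
the comparison theorem (Theorem \ref{thm:main}) follows from it. We also prove the
finer affine statement of \cite{Rei}, with its three triangles (Proposition
\ref{prop:affine}). Its two additional variants need one more short argument,
Proposition \ref{prop:nc}. For $d<n-1$ two of the isomorphisms carry a shift in
degree that has to be added to the statements of \cite{Rei}; see Remark
\ref{rem:shift}.

\section{Preliminaries}

We recall the formalism of $\mcd$-modules and integral kernels, and then define
the two transforms. The normalizations are those of \cite{Rei}.

\subsection{$\mcd$-modules}

Varieties are quasi-projective over $\mbc$, and smooth varieties are non-empty and
connected. We write $D^b_{qc}(\mcd_X)$ and $D^b_{coh}(\mcd_X)$ for the bounded
derived categories of left $\mcd_X$-modules with quasi-coherent and coherent
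cohomology, and take $\Hom$ in the former. We denote by $f_+$ the direct image, by
$f^+=Lf^*$ the inverse image without shift, and by $\otimes$ the derived tensor
product over $\mco$. The duality $\mbd$ is normalized by $\mbd\mco\simeq\mco$, and
$f_\dag:=\mbd f_+\mbd$. We use the following results from \cite{HTT}.

\begin{itemize}
\item[(D1)] One has $f_+(M\otimes f^+N)\simeq f_+M\otimes N$. If $g$ is smooth and
$f',g'$ are the base changes of $f,g$, then $g^+f_+\simeq f'_+g'^+$ (Corollary
1.7.5, Theorem 1.7.3).

\item[(D2)] Proper direct images and smooth inverse images preserve coherence and
commute with $\mbd$. If $M,N$ are coherent and $\ch(M)\cap\ch(N)$ lies in the zero
section, then $M\otimes N$ is coherent and
$\mbd(M\otimes N)\simeq\mbd M\otimes\mbd N$ naturally (Theorems 2.4.6, 2.5.1, 2.7.1
and 2.7.2; the diagonal is non-characteristic for $M\boxtimes N$).

\item[(D3)] A closed subvariety $T$ with complement $j$ gives a triangle
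$R\Gamma_TN\to N\to j_+j^+N\tri$. Hence a morphism to $N$ from a complex supported
on $T$ factors uniquely through $R\Gamma_TN$. If $T$ is smooth of codimension $k$,
with inclusion $i$, then $R\Gamma_T\simeq i_+i^+[-k]$, and $i_+$ is an equivalence
onto the objects supported on $T$, both for modules and for $D^b_{qc}$
(Proposition 1.7.1, Theorem 1.6.1, Corollary 1.6.2).
\end{itemize}

For a smooth locally closed subvariety $h:T\to P$ of a smooth variety put
\[
B^+_T:=h_+\mco_T,\qquad B^\dag_T:=h_\dag\mco_T=\mbd B^+_T .
\]
If $T$ is closed, the two agree and are written $B_T$. By (D3) this is a simple
module with $\End(B_T)=\mbc$. Its characteristic variety is the conormal bundle of
$T$. Let $T_0\subset T$ be smooth closed subvarieties of $P$, with $T_0$ of
codimension $k\geq1$ in $T$. Then (D3) and duality give the \emph{localization
triangles}
\begin{equation}\label{eq:loc}
B_{T_0}[-k]\overset{\alpha}{\lra}B_T\lra B^+_{T\setminus T_0}\tri,\qquad
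B^\dag_{T\setminus T_0}\lra B_T\overset{\beta}{\lra}B_{T_0}[k]\tri .
\end{equation}

\begin{lem}\label{lem:line}
The spaces $\Hom(B_{T_0}[-k],B_T)$ and $\Hom(B_T,B_{T_0}[k])$ are one-dimensional,
spanned by $\alpha$ and $\beta$.
\end{lem}
\begin{proof}
The morphism $\alpha$ is $R\Gamma_{T_0}B_T\to B_T$. By (D3), composition with it
identifies $\End(B_{T_0})=\mbc$ with the first space. The second statement is dual
to the first.
\end{proof}

Now let $X,X'$ be smooth, with $X$ projective, and let $q_1,q_2$ be the projections
of $X\times X'$. A kernel $K\in D^b_{qc}(\mcd_{X\times X'})$ acts on
$M\in D^b_{qc}(\mcd_X)$ by
\[
M\diamond K:=q_{2+}(q_1^+M\otimes K).
\]
Call $K$ \emph{transversal} if it is coherent and $\ch(K)$ contains no covector
$(\xi,0)$ with $\xi\neq0$. Transversal kernels form a triangulated subcategory
stable under $\mbd$. It contains $B_T$ whenever $T$ is closed and smooth over $X$.
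If $K$ is transversal and $M$ is coherent, then (D2) shows that $M\diamond K$ is
coherent and that, naturally in $M$ and $K$,
\begin{equation}\label{eq:dual}
\mbd(M\diamond K)\simeq\mbd M\diamond\mbd K .
\end{equation}
For a locally closed $T\subset X\times X'$ with projections $a:T\to X$ and
$b:T\to X'$, where $a$ is smooth, set $\Phi^+_T:=b_+a^+$ and
$\Phi^\dag_T:=b_\dag a^+$.

\begin{lem}\label{lem:kernel}
There is a natural isomorphism $\Phi^+_T(M)\simeq M\diamond B^+_T$. If $M$ is
coherent and $B_T^+$ is transversal, then also
$\Phi^\dag_T(M)\simeq M\diamond B^\dag_T$.
\end{lem}
\begin{proof}
The first claim is the projection formula. With (D2) it gives
$b_+\mbd a^+M\simeq\mbd M\diamond B_T^+$. This complex is coherent, and its dual is
$M\diamond B_T^\dag$ by \eqref{eq:dual}.
\end{proof}

\subsection{Radon transform}

Fix a vector space $V$ of dimension $n+1$ with dual $\hat V$, and an integer
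$1\leq k\leq n$. Put $\mbp:=\mbp(V)$, $W:=V^k$ and $\hat W:=\hat V^k$. Let $\mbg$
be the Grassmannian of planes of dimension $d=n-k$ in $\mbp$. The linearly
independent $k$-tuples form an open subset $r:S(k,n)\to\hat W$, and taking their
common zeros gives a smooth map $\hat\pi:S(k,n)\to\mbg$.

Let $Z\subset\mbp\times\mbg$ be the incidence variety and $C$ its complement. In
$\mbp\times\hat W$ consider
\[
Z':=\{\lambda^1(v)=\dots=\lambda^k(v)=0\},\qquad
A':=\{\lambda^1(v)\cdots\lambda^k(v)=0\},
\]
and their complements $C'$ and $U'$.

\begin{defn}
The Radon transforms are
\[
\mcr_\delta:=\Phi^+_Z,\qquad \mcr_1:=\Phi^+_{\mbp\times\mbg},\qquad
\mcr_{1/t}:=\Phi^+_C,\qquad \mcr_Y:=\Phi^\dag_C .
\]
The affine Radon transforms $\mcr'_\delta,\mcr'_1,\mcr'_{1/t},\mcr'_Y$ are obtained
by replacing $\mbg,Z,C$ with $\hat W,Z',C'$. Two further variants are
$\mcr'_{U^+}:=\Phi^+_{U'}$ and
$\mcr'_{A^+}(M):=M\diamond R\Gamma_{A'}\mco_{\mbp\times\hat W}$.
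\end{defn}

\subsection{Fourier-Laplace transform}

Let $H$ be a vector bundle over a smooth variety $X$, let $\hat H$ be its dual, and
let $\pi_1,\pi_2$ be the projections of $H\times_X\hat H$. The Fourier-Laplace
transform is
\[
\FL_X:D^b_{qc}(\mcd_H)\lra D^b_{qc}(\mcd_{\hat H}),\qquad
N\mapsto\pi_{2+}\big(\pi_1^+N\otimes\mco\,e^{-\langle w,\lambda\rangle}\big).
\]
It commutes with restriction to open subsets of $X$. We write $\FL$ when $X$ is a
point. The following two properties go back to Katz and Laumon \cite{KL}; for the
second see also \cite[Section 1.3]{BD}.

\begin{itemize}
\item[(F1)] Let $H$ be trivial, with fibre coordinates $w_i$ and dual coordinates
$\lambda_i$, and regard quasi-coherent modules on $H$ and $\hat H$ as sheaves on
$X$. Then $\FL_X(N)$ is $N$ with the same action of $\mcd_X$, with $\lambda_i$
acting as $\p_{w_i}$ and $\p_{\lambda_i}$ as $-w_i$.
\item[(F2)] One has $\FL_X\circ\FL_X\simeq(-\mathrm{id}_H)^+$.
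\end{itemize}

Thus $\FL_X$ is an equivalence of triangulated categories which restricts to an
equivalence on modules. Property (F1) holds because the relative de Rham complex
computing $\pi_{2+}$ is the Koszul complex of the operators $\p_{w_i}-\lambda_i$ on
$N[\lambda]$, which resolves $N$. For trivial bundles, the only ones needed for
Theorem \ref{thm:main}, (F2) is immediate from (F1).

For a kernel $K$ on $\mbp\times W$ there is a natural isomorphism
\begin{equation}\label{eq:fubini}
\FL(M\diamond K)\simeq M\diamond\FL_\mbp(K).
\end{equation}
Indeed, by (D1) both sides are obtained by pulling $M$, $K$ and
$\mco\,e^{-\langle w,\lambda\rangle}$ back to $\mbp\times W\times\hat W$, tensoring
them, and taking the direct image to $\hat W$.

\section{The comparison theorem}

We first transform the kernels attached to an arbitrary subbundle. We then state
the results and obtain them from the subbundle
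$\mco_\mbp(-1)^{\oplus k}\subset\mbp\times W$.

\subsection{The case of a subbundle}

Let $F\subset H$ be a subbundle of rank $k\geq1$, let $E\subset F$ be the zero
section, and let $F^\perp\subset\hat H$ be the annihilator of $F$. Both
$E\subset F$ and $F^\perp\subset\hat H$ have codimension $k$.

\begin{prop}\label{prop:sub}
There are isomorphisms
\begin{align*}
\FL_X(B_E)&\simeq\mco_{\hat H}, &
\FL_X(B^+_{F\setminus E})&\simeq B^\dag_{\hat H\setminus F^\perp}[1-k],\\
\FL_X(B_F)&\simeq B_{F^\perp}, &
\FL_X(B^\dag_{F\setminus E})&\simeq B^+_{\hat H\setminus F^\perp}[k-1].
\end{align*}
Up to isomorphism and rotation, $\FL_X$ takes the first and second localization
triangles of $E\subset F$ to the second and first localization triangles of
$F^\perp\subset\hat H$, respectively.
\end{prop}

\begin{proof}
The pairing vanishes on $\pi_1^{-1}(E)$, and $\pi_2$ maps this subvariety
isomorphically onto $\hat H$. Hence $\FL_X(B_E)\simeq\mco_{\hat H}$ by (D1).

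Locally on $X$, choose linear fibre coordinates such that $F$ is spanned by the
first $k$ axes. Then $B_F=\mco_X[w_i,\p_{w_j}\mid i\leq k<j]$, and
$\p_{w_1},\dots,\p_{w_k}$ act locally nilpotently on it. By (F1), $\FL_X(B_F)$ is
supported on $\{\lambda_1=\dots=\lambda_k=0\}=F^\perp$. Since
$B_{F^\perp}\simeq R\Gamma_{F^\perp}\mco_{\hat H}[k]$, we obtain from (D3), the full
faithfulness of $\FL_X$ and Lemma \ref{lem:line}
\[
\Hom(\FL_XB_F,B_{F^\perp})\simeq\Hom(\FL_XB_F,\mco_{\hat H}[k])
\simeq\Hom(B_F,B_E[k])\simeq\mbc .
\]
Both $\FL_X(B_F)$ and $B_{F^\perp}$ are simple modules, so they are isomorphic by
Schur's lemma.

Let $\alpha,\beta$ and $\alpha',\beta'$ be the morphisms in \eqref{eq:loc} for
$E\subset F$ and for $F^\perp\subset\hat H$. The morphisms
\[
\FL_X(\alpha):\mco_{\hat H}[-k]\lra B_{F^\perp},\qquad
\FL_X(\beta):B_{F^\perp}\lra\mco_{\hat H}[k]
\]
are non-zero. By Lemma \ref{lem:line} they are non-zero multiples of $\beta'[-k]$
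and $\alpha'[k]$. Rescaling a morphism does not change the isomorphism class of
its triangle. This proves the statement on triangles, and their remaining terms
give the two isomorphisms on the right.
\end{proof}

The rest of this subsection serves only for the variants $U^+$ and $A^+$, which do
not occur in Theorem \ref{thm:main}. Suppose that $F=F_1\oplus\dots\oplus F_k$ is a
sum of line bundles. Put $F_I:=\bigoplus_{l\in I}F_l$ for
$I\subset\{1,\dots,k\}$, and let $\dot F\subset F$ be the open set where all $k$
components are non-zero. Let $U\subset\hat H$ be the complement of
$A:=\bigcup_lF_l^\perp$.

Both $\dot F\subset F$ and $U\subset\hat H$ are complements of $k$ smooth divisors
$D_l$ which meet transversally. In this situation
$\mco(*\bigcup_l D_l)=\bigotimes_l\mco(*D_l)$, and $\mco(*D_l)$ is an extension of
$R\Gamma_{D_l}\mco[1]$ by $\mco$. The product therefore has a filtration whose
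quotients are the modules $R\Gamma_{\bigcap_{l\in J}D_l}\mco[\,|J|\,]$, one for
each subset $J$. Consequently:
\begin{equation}\label{eq:factors}
\text{$B^+_{\dot F}$ and $B^+_U$ are modules of length $2^k$, with factors
$B_{F_I}$ and $B_{F_I^\perp}$ respectively.}
\end{equation}

\begin{prop}\label{prop:nc}
There is an isomorphism $\FL_X(B^\dag_{\dot F})\simeq B^+_U$.
\end{prop}

\begin{proof}
By \eqref{eq:factors}, duality and Proposition \ref{prop:sub}, the module
$N:=\FL_X(B^\dag_{\dot F})$ has length $2^k$, with composition factors
$B_{F_I^\perp}$. All of them except $\mco_{\hat H}$ are supported on $A$. So
$N|_U\simeq\mco_U$, and adjunction gives a morphism $\varphi:N\to B_U^+$ which is
an isomorphism over $U$. As the lengths agree, it suffices to show that $\varphi$
is injective.

If it is not, its kernel contains some $B_{F_I^\perp}$ with $I\neq\emptyset$.
Undoing $\FL_X$ and dualizing, we get a surjection $B^+_{\dot F}\to B_{F_I}$.
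Locally on $X$, choose linear fibre coordinates such that each $F_i$ is the
$w_i$-axis, and pick $l\in I$. Multiplication by $w_l$ is surjective on
$B^+_{\dot F}$, because $w_l$ is invertible on $\dot F$. It is not surjective on
$B_{F_I}=\mco_X[w_i,\p_{w_j}\mid i\in I,\ j\notin I]$, a contradiction.
\end{proof}

\subsection{Statement of results}

Consider the subbundle
\[
\mbv:=\{([v],w^1,\dots,w^k)\mid w^1,\dots,w^k\in\mbc v\}
\overset{\iota}{\lra}\mbp\times W ,
\]
which is the sum of $k$ copies of $\mco_\mbp(-1)$. Let $E$ be its zero section, put
$\mbv^\circ:=\mbv\setminus E$, and let $\dot\mbv$ be the open set where all $w^l$
are non-zero. In the dual bundle $\mbv'$, let $D'$ be the divisor where at least
one of the $k$ components vanishes, and set
\[
S_A:=\iota_+\FL_\mbp(R\Gamma_{D'}\mco_{\mbv'}).
\]
The extension functors of \cite{Rei}, from $\mbp$ to $W$, are
\begin{gather*}
\ext^k_1:=\Phi^+_\mbv,\qquad \ext^k_\delta:=\Phi^+_E,\qquad
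\ext^k_{1/t}:=\Phi^+_{\mbv^\circ},\qquad \ext^k_Y:=\Phi^\dag_{\mbv^\circ},\\
\ext^k_{U^\dag}:=\Phi^\dag_{\dot\mbv},\qquad \ext^k_{A^\dag}(M):=M\diamond S_A .
\end{gather*}
To each index $u$ we attach an index $\hat u$ and a shift $s(u)$:
\[
\begin{array}{c|cccccc}
u      & 1      & \delta & 1/t & Y   & U^\dag & A^\dag\\ \hline
\hat u & \delta & 1      & Y   & 1/t & U^+    & A^+\\
s(u)   & 0      & 0      & 1-k & k-1 & 0      & 0
\end{array}
\]
The following are Proposition 2.6 and Theorem 2.7 of \cite{Rei}, with the shifts
supplied.

\begin{prop}\label{prop:affine}
There are natural isomorphisms
\[
\FL\circ\ext^k_u(M)\simeq\mcr'_{\hat u}(M)[s(u)].
\]
They hold in $D^b_{qc}(\mcd_{\hat W})$ for $M\in D^b_{qc}(\mcd_\mbp)$ and
$u=1,\delta$, and in $D^b_{coh}(\mcd_{\hat W})$ for $M\in D^b_{coh}(\mcd_\mbp)$ and
all six values of $u$. On $D^b_{coh}(\mcd_\mbp)$, the transform of each triangle on
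the left is naturally isomorphic to the triangle on its right:
\begin{align*}
&\ext^k_\delta[-k]\to\ext^k_1\to\ext^k_{1/t}\tri, &
&\mcr'_1[-k]\to\mcr'_\delta\to\mcr'_Y[1-k]\tri,\\
&\ext^k_Y\to\ext^k_1\to\ext^k_\delta[k]\tri, &
&\mcr'_{1/t}[k-1]\to\mcr'_\delta\to\mcr'_1[k]\tri,\\
&\ext^k_{A^\dag}\to\ext^k_\delta\to\ext^k_{U^\dag}\tri, &
&\mcr'_{A^+}\to\mcr'_1\to\mcr'_{U^+}\tri .
\end{align*}
\end{prop}

The first two rows are induced by the localization triangles of $E\subset\mbv$ and
$Z'\subset\mbp\times\hat W$. The last row is induced by the triangles (D3) for
$D'$ and $A'$; see \eqref{eq:SA} below.

\begin{thm}\label{thm:main}
There are natural isomorphisms
\[
r^+\big(\FL\circ\ext^k_u(M)\big)\simeq\hat\pi^+\mcr_{\hat u}(M)[s(u)].
\]
They hold in $D^b_{qc}(\mcd_{S(k,n)})$ for $M\in D^b_{qc}(\mcd_\mbp)$ and
$u=1,\delta$, and in $D^b_{coh}(\mcd_{S(k,n)})$ for $M\in D^b_{coh}(\mcd_\mbp)$ and
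$u=1,\delta,1/t,Y$.
\end{thm}

\begin{rem}\label{rem:shift}
For $k=1$ the shifts vanish and the theorem is \cite[Theorem 2]{AE}. The statements
in \cite{Rei} display no shifts, but for $k\geq2$ they cannot be left out. Take
$M=B_{\{x\}}$ for a point $x\in\mbp$. Over the planes that miss $x$, both
$\mcr_Y(M)$ and $\mcr_{1/t}(M)$ are $\mco$ in degree $0$. On the other hand,
$\ext^k_{1/t}(M)$ and $\ext^k_Y(M)$ are $B^+_T$ and $B^\dag_T$ for a punctured
$k$-dimensional subspace $T\subset W$. By \eqref{eq:loc} they have cohomology
$B_{\{0\}}$ in degree $k-1$ and $1-k$ respectively, so their transforms have
cohomology $\mco$ in these degrees. The same relative shifts are implicit in the
normalization of \cite[Theorem 1.5]{Dir}.
\end{rem}

\subsection{Proof of the results}

\begin{proof}[Proof of Proposition \ref{prop:affine}]
The pairing of $(t_1v,\dots,t_kv)$ with $(\lambda^1,\dots,\lambda^k)$ is
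$\sum_lt_l\lambda^l(v)$. For $H=\mbp\times W$ and $F=\mbv$ we therefore have
$F^\perp=Z'$ and $U=U'$.

Let $u\neq A^\dag$. Subbundles are smooth over $\mbp$, so by \eqref{eq:loc} and
\eqref{eq:factors} all kernels in Propositions \ref{prop:sub} and \ref{prop:nc} are
transversal. By Lemma \ref{lem:kernel} they are the kernels of $\ext^k_u$ and
$\mcr'_{\hat u}$, and these functors preserve coherence. Now apply $M\diamond-$ to
Proposition \ref{prop:sub} and use \eqref{eq:fubini}. This gives the cases
$u=1,\delta,1/t,Y$ and the first two rows of triangles. Proposition \ref{prop:nc}
gives the case $u=U^\dag$ in the same way. The isomorphisms are natural in $M$
because they come from fixed isomorphisms of kernels.

For $u=A^\dag$, apply the two propositions with $H=F=\mbv$. They show that
$\mco_{\mbv'}$ and $\mco_{\mbv'}(*D')$ are the transforms of $B_E$ and
$B^\dag_{\dot\mbv}$, formed in $\mbv$. The latter modules are invariant under
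$-\mathrm{id}$. By (F2), the fully faithful functor $\iota_+\FL_\mbp$ thus turns the
triangle $R\Gamma_{D'}\mco_{\mbv'}\to\mco_{\mbv'}\to\mco_{\mbv'}(*D')\tri$ into a
triangle
\begin{equation}\label{eq:SA}
S_A\lra B_E\overset{\gamma}{\lra}B^\dag_{\dot\mbv}\tri
\end{equation}
on $\mbp\times W$ with $\gamma\neq0$. In particular $S_A$ is transversal. The
transform of $\gamma$ is a non-zero morphism $\mco\to\mco(*A')$ on
$\mbp\times\hat W$. It sends $1$ to a constant, so it is a non-zero multiple of the
inclusion. Hence the transform of \eqref{eq:SA} is isomorphic to
$R\Gamma_{A'}\mco\to\mco\to\mco(*A')\tri$. Applying $M\diamond-$ gives the case
$u=A^\dag$ and the last row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that $r^+\mcr'_{\hat u}(M)\simeq\hat\pi^+\mcr_{\hat u}(M)$. Since
$Z$ is smooth over $\mbp$, the kernel $B_C^+$ is transversal by \eqref{eq:loc}, and
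Lemma \ref{lem:kernel} applies to $\mcr_{\hat u}$ as well as to $\mcr'_{\hat u}$.
For a smooth map $g$ and $\star\in\{+,\dag\}$, (D1) and (D2) give
\[
g^+(M\diamond B^\star_T)\simeq M\diamond(\mathrm{id}\times g)^+B^\star_T
\simeq M\diamond B^\star_{(\mathrm{id}\times g)^{-1}(T)} .
\]
Take $g=r$ and $g=\hat\pi$. The subvarieties $Z'$, $C'$, $\mbp\times\hat W$ have the
same preimages in $\mbp\times S(k,n)$ as $Z$, $C$, $\mbp\times\mbg$ respectively,
and the claim follows.
\end{proof}

\end{document}
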